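# Winding numbers of the δ–α phase correlation in neutrino oscillation with unitarity violation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the correlation between the CP phase δ and the phases of the α parameters of non-unitary lepton mixing in $P(\nu_\mu\to\nu_e)$, for an arbitrary matter profile. Each complex α parameter defines an integer winding number, and we find all the values these integers can take. One combination of them is independent of the phase convention. We prove that it is nonzero at the first atmospheric node, for the measured oscillation parameters and baselines up to that of DUNE. The correlation is therefore irremovable at a single energy and baseline. At accelerator baselines we give an exact criterion for the "chiral" combination $e^{-i\delta}\alpha_{\mu e}$, and at long baselines we show that it fails in bands reaching arbitrarily high energy. We also account for the vertical and circular contours seen in the solar region, where we find a correlation of the opposite chirality.

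## 1 Introduction

A test of leptonic unitarity must separate the standard CP phase δ from the phases brought in by new physics. In the α parametrization [1] the mixing matrix is $N=(1-\alpha)U$, with $U$ unitary and α lower triangular. There are three new phases, those of $\alpha_{\mu e}$, $\alpha_{\tau e}$ and $\alpha_{\tau\mu}$.

The combination $e^{-i\delta}\alpha_{\mu e}$ was noticed in refs. [1, 2]. Martinez-Soler and Minakata [3] showed that in the atmospheric region the phases enter in the "chiral" form $[e^{-i\delta}\alpha_{\mu e},\,e^{-i\delta}\alpha_{\tau e},\,\alpha_{\tau\mu}]$ in the PDG convention of $U$. This correlation disappears in the SOL convention, where $e^{\pm i\delta}$ is attached to $s_{12}$. In ref. [4] they found a different, "blob" correlation in the solar region, and concluded that no convention removes both.

The most complete treatment known to us is by Minakata [5]. It assigns the chiral form to $|\rho E|\gtrsim 6$ (g/cm³) GeV and the blob form to the remaining region. The formulas in refs. [3–5] assume uniform matter and are of first order in α.

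Three questions remain.

1. Can the reality of the correlation be established at one kinematical point, without comparing two regions?
2. Which types of correlation exist, and what selects among them?
3. Why do vertical and circular contours appear in the solar region? Ref. [4] reports them numerically and leaves them unexplained.

## 2 The goal of this paper and its relation to earlier work

We answer these questions by attaching an integer to each correlation. We will show the following.

- The possible integers form a short list, which we determine completely (section 5).
- A convention-independent combination of them is nonzero at the first atmospheric node (section 6.2).
- The type of correlation is not determined by $\rho E$ (sections 6.1 and 6.3).
- Closed contours necessarily occur between regions with different integers, and we locate such places in the solar region (sections 3.1 and 7).

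Sections 3–6 make no approximation in $\theta_{13}$ or $\Delta m^2_{21}/\Delta m^2_{31}$. Section 7 is asymptotic in the latter ratio. Section 4.3 shows that the integers persist to all orders in α, for α small enough.

Several tools are borrowed. The factorization of δ in an arbitrary profile is that of refs. [6, 7], and was applied to non-unitarity in ref. [8]. The "magic" lines on which the solar or atmospheric amplitude vanishes are studied in ref. [7]. Winding numbers around isolated zeros of the oscillation *amplitude* were discussed for non-standard interactions in ref. [9]. Ours belong to a derivative of the *probability* and are taken around the circle of δ.

## 3 Phase correlation as a winding number

### 3.1 Stripes, closed contours and walls

Turn on one off-diagonal parameter $\alpha_{\beta\gamma}=re^{i\phi}$. To first order, $P\equiv P(\nu_\mu\to\nu_e)$ changes by

$$
\Delta P=2\,\mathrm{Re}\,[\alpha_{\beta\gamma}C_{\beta\gamma}(\delta)]=2r\,|C_{\beta\gamma}|\cos(\phi+\arg C_{\beta\gamma}). \tag{3.1}
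$$

We call $C_{\beta\gamma}$ the response. For a periodic function $f(\delta)$ without zeros, write $w(f)=\frac1{2\pi}\oint d\arg f$, and set $w_{\beta\gamma}=w(C_{\beta\gamma})$.

The ridge of $\Delta P$ on the $(\phi,\delta)$ torus is $\phi=-\arg C$. Thus $w=-1$ gives the oblique stripes of $e^{-i\delta}\alpha$, and $w=0$ gives vertical stripes. We call $w=+1$, the type of $e^{+i\delta}\alpha$, anti-chiral.

Equation (3.1) also fixes the shape of the contours.

- If $|\Delta P|<2r\min|C|$, the contour has two points for each δ. It consists of two curves that follow the ridge around the torus.
- If $2r\min|C|<|\Delta P|<2r\max|C|$, the contour exists only over proper arcs of δ. At a regular level it consists of closed loops.

We call a kinematical point a *wall* if $C$ vanishes for some δ. On a wall, every nonzero regular contour is made of closed loops. Since $w$ is locally constant away from walls, any path in energy, baseline or profile between two different values of $w$ must cross a wall.

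We will repeatedly use Rouché's principle: if $|f-g|<|g|$ for all δ, then $w(f)=w(g)$.

### 3.2 Convention dependence and an invariant

A change of convention sends $\alpha\to D\alpha D^\dagger$, where $D$ is a diagonal phase matrix depending on δ [3]. We allow any continuous periodic dependence, and let $n_\beta$ be the winding number of $D_{\beta\beta}$. Since $\Delta P$ is unchanged, $w_{\beta\gamma}\to w_{\beta\gamma}-n_\beta+n_\gamma$. Therefore

$$
Q\equiv w_{\mu e}+w_{\tau\mu}-w_{\tau e} \tag{3.2}
$$

is convention independent. A convention in which all three winding numbers vanish exists if and only if $Q=0$.

We use the PDG convention throughout and list the integers as $\mathbf w=(w_{\mu e},w_{\tau e},w_{\tau\mu})$. The SOL values are $\mathbf w+(1,1,0)$. The chiral correlation has $\mathbf w=(-1,-1,0)$ and $Q=0$, consistent with its disappearance in ref. [3].

## 4 Formulating the response in an arbitrary matter profile

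### 4.1 Neutrino evolution in the propagation basis

We take the evolution equation of refs. [4, 10, 11]. After rotation by $U$, its Hamiltonian is

$$
H=U\,\mathrm{diag}(0,\Delta_{21},\Delta_{31})\,U^\dagger+(1-\alpha)^\dagger\,\mathrm{diag}(\Delta_a-\Delta_b,-\Delta_b,-\Delta_b)\,(1-\alpha). \tag{4.1}
$$

Here $\Delta_{ji}=\Delta m^2_{ji}/2E$, $\Delta_a=\sqrt2G_FN_e(x)$ and $\Delta_b=G_FN_n(x)/\sqrt2$. If $\mathcal S$ is the evolution operator of $H$, then

$$
P=\big|[(1-\alpha)\mathcal S(1-\alpha)^\dagger]_{e\mu}\big|^2 .
$$

Normalization factors depend only on the moduli of the α parameters and do not affect $w$. For antineutrinos one reverses the potentials and replaces $C(\delta)$ by $C(-\delta)^*$. The last operation preserves $w$.

Write $c=c_{23}$, $s=s_{23}$ and $z=e^{i\delta}$. In the propagation basis [6, 7] the flavor vectors are

$$
|e\rangle=|1\rangle,\qquad |\mu\rangle=c|2\rangle+s\bar z|3\rangle,\qquad |\tau\rangle=-s|2\rangle+c\bar z|3\rangle .
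$$

At $\alpha=0$, and up to a multiple of the identity, the Hamiltonian is the real matrix

$$
h=\Delta_{\rm ren}|n\rangle\langle n|+\cos2\theta_{12}\,\Delta_{21}|2\rangle\langle2|+\Delta_a|1\rangle\langle1|+c_{12}s_{12}\Delta_{21}\big(|v\rangle\langle2|+|2\rangle\langle v|\big). \tag{4.2}
$$

Here $|v\rangle=c_{13}|1\rangle-s_{13}|3\rangle$, $|n\rangle=s_{13}|1\rangle+c_{13}|3\rangle$, and $\Delta_{\rm ren}=\Delta_{31}-s_{12}^2\Delta_{21}$ as in ref. [12]. We put $\epsilon=\Delta_{21}/\Delta_{\rm ren}$.

The evolution operator $T(x,x')$ of $h$ does not contain δ. The standard amplitudes $S_{\beta\gamma}=\langle\beta|T|\gamma\rangle$ are $S_{ee}=T_{11}$ and

$$
\begin{aligned}
S_{e\mu}&=cT_{12}+s\bar zT_{13}, & S_{\mu\mu}&=c^2T_{22}+s^2T_{33}+cs(\bar zT_{23}+zT_{32}),\\
S_{e\tau}&=-sT_{12}+c\bar zT_{13}, & S_{\tau\mu}&=cs(T_{33}-T_{22})-s^2\bar zT_{23}+c^2zT_{32}.
\end{aligned} \tag{4.3}
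$$

Omitted arguments mean $(L,0)$.

### 4.2 The response

With only $\alpha_{\beta\gamma}=re^{i\phi}$ turned on, eq. (4.1) acquires exactly the terms

$$
\Delta_b\big(\alpha_{\beta\gamma}|\beta\rangle\langle\gamma|+\text{h.c.}\big)-\Delta_b\,r^2|\gamma\rangle\langle\gamma| . \tag{4.4}
$$

The factor $(1-\alpha)^\dagger$ replaces $|\mu\rangle$ by $|\mu\rangle-\delta_{\beta\mu}\alpha^*_{\mu e}|e\rangle$, and the factor $(1-\alpha)$ leaves $\langle e|$ unchanged. The first-order change of the amplitude is then $\alpha_{\beta\gamma}X_{\beta\gamma}+\alpha^*_{\beta\gamma}Y_{\beta\gamma}$, with

$$
\begin{aligned}
X_{\beta\gamma}&=-i\int_0^L\!dx\,\Delta_b\,S_{e\beta}(L,x)\,S_{\gamma\mu}(x,0),\\
Y_{\beta\gamma}&=-i\int_0^L\!dx\,\Delta_b\,S_{e\gamma}(L,x)\,S_{\beta\mu}(x,0)-\delta_{\beta\mu}S_{ee}.
\end{aligned} \tag{4.5}
$$

In the language of ref. [4], the integrals are the unitary evolution (EV) part and the last term is the genuine non-unitary (UV) part. The response is

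$$
C=S_{e\mu}^*X+S_{e\mu}Y^*. \tag{4.6}
$$

If $S_{e\mu}$ has no zero in δ, Rouché's principle gives

$$
w(C)=\begin{cases}w(S_{e\mu})-w(Y)&\text{if }|Y|>|X|\text{ for all }\delta,\\ w(X)-w(S_{e\mu})&\text{if }|X|>|Y|\text{ for all }\delta.\end{cases} \tag{4.7}
$$

### 4.3 Beyond first order

At finite $r$ we define the winding number through the first harmonic of the exact probability,

$$
\mathcal C(\delta)=\frac1{2\pi r}\oint d\phi\,e^{-i\phi}P .
$$

It transforms like $C$ under a change of convention. Let $B=\int_0^L|\Delta_b|\,dx$.

By eq. (4.4) and the Dyson series, the power series of $P$ in $r$ is bounded term by term by that of $F(r)=(1+r)^2e^{2B(r+r^2)}$. The term of order $k$ is homogeneous of degree $k$ in $(\alpha_{\beta\gamma},\alpha_{\beta\gamma}^*)$, so only odd $k$ contribute to $\mathcal C$. Hence

$$
|\mathcal C-C|\le\frac{F(r)-F(-r)}{2r}-2(1+B)=\Big(6B+8B^2+\tfrac43B^3\Big)r^2+O(r^4). \tag{4.8}
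$$

The winding number is unchanged to all orders whenever this bound is below $\min|C|$. For $B\le0.36$ and $r\le0.1$, the bound is below $3.3\,r^2$.

If all nine parameters are turned on, analyticity gives $\mathcal C=C+O(\|\alpha\|)$ uniformly in δ. Away from walls, all three integers are then unchanged for sufficiently small α.

## 5 Which phase correlations can occur?

Assume that $c$, $s$ and all $U_{ei}$ are nonzero, and that the three $|\Delta m^2_{ji}|$ are nonzero and distinct.

**Result 1.** *Fix the energy, and let the baseline and the profiles $N_e(x),N_n(x)\ge0$ be arbitrary. The values taken by the winding numbers are exactly those in the table.*

| Winding number | Values |
|---|---|
| $w_{\mu e}$, $w_{\tau e}$ | $-2,\,-1,\,0,\,+1$ |
| $w_{\tau\mu}$ for $\theta_{23}<\pi/4$ | $-2,\,-1,\,0,\,+1$ |
| $w_{\tau\mu}$ for $\theta_{23}=\pi/4$ | $-1,\,0,\,+1$ |
| $w_{\tau\mu}$ for $\theta_{23}>\pi/4$ | $-1,\,0,\,+1,\,+2$ |

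To see that no other value occurs, insert eq. (4.3) in eqs. (4.5) and (4.6). The responses $C_{\mu e}$ and $C_{\tau e}$ contain only the powers $z^{-2},\dots,z$, and $C_{\tau\mu}$ contains only $z^{-2},\dots,z^2$. By the argument principle, $w+2$ is the number of roots of the polynomial $z^2C$ in the unit disc. This gives the range in the first row, and $|w_{\tau\mu}|\le2$.

For the dependence on the octant, define

$$
I=-i\int dx\,\Delta_b\,T_{13}(L,x)T_{23}(x,0),\qquad J=-i\int dx\,\Delta_b\,T_{12}(L,x)T_{32}(x,0).
$$

The coefficients of $z^{-2}$ and $z$ are $c^2sI$ and $-cs^2J$ in $X_{\tau\mu}$. In $Y_{\tau\mu}$ they are $-s^3I$ and $c^3J$. The extreme coefficients of $C_{\tau\mu}$ are therefore

$$
C^{[-2]}=c^3s\,(T_{12}^*I+T_{13}J^*),\qquad C^{[2]}=-\tan^2\theta_{23}\,\big(C^{[-2]}\big)^* . \tag{5.1}
$$

If these vanish, $|w_{\tau\mu}|\le1$. Otherwise the product of the four roots has modulus $\cot^2\theta_{23}$. All four can lie inside the circle only if $\theta_{23}>\pi/4$, and all four outside only if $\theta_{23}<\pi/4$.

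Appendix A shows that every listed value is attained. The profiles used there are artificial, and their role is to show that the list cannot be shortened. We now turn to terrestrial matter.

## 6 The correlation in the atmospheric region and its reality

For numerical statements we assume

$$
0.021\le s_{13}^2\le0.024,\quad 0.28\le s_{12}^2\le0.33,\quad 0.44\le s_{23}^2\le0.60,\quad 0<|\epsilon|\le0.0315 . \tag{6.1}
$$

These ranges contain the measured values for both mass orderings.

### 6.1 When is the correlation chiral?

**Result 2.** *For any matter profile with $B<|S_{ee}|$,*

$$
w_{\mu e}=\begin{cases}-1&\text{if }s|T_{13}|>c|T_{12}|,\\ \phantom{-}0&\text{if }s|T_{13}|<c|T_{12}|,\end{cases} \tag{6.2}
$$

*and the walls are exactly the points of equality.*

Indeed, the Cauchy–Schwarz inequality and the unitarity of $T$ give

$$
|S_{e\mu}(L,x)S_{e\mu}(x,0)|+|S_{ee}(L,x)S_{\mu\mu}(x,0)|\le1 .
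$$

Hence $|X_{\mu e}|+|Y_{\mu e}+S_{ee}|\le B$, and

$$
|C_{\mu e}+S_{e\mu}S_{ee}^*|\le B\,|S_{e\mu}| . \tag{6.3}
$$

Since $S_{ee}$ is independent of δ, the response $C_{\mu e}$ has the same zeros and winding number as $S_{e\mu}=cT_{12}+s\bar zT_{13}$. This proves the result.

The correlation is thus chiral precisely when the atmospheric amplitude exceeds the solar one. For $L=1300$ km, $\rho=2.85$ g/cm³ and $N_n=N_e$, one has $\Delta_aL\simeq0.71$ and $B\simeq0.36$. The hypothesis then holds whenever $P(\nu_e\to\nu_e)>0.13$.

Equation (6.3) also limits the EV–UV cancellation observed in ref. [4]. The EV part can cancel at most the fraction $B/|S_{ee}|$ of the UV response to $\alpha_{\mu e}$.

### 6.2 The correlation cannot be removed at the atmospheric node

In uniform matter, define the first atmospheric node by

$$
L\sqrt{(\Delta_{\rm ren}\cos2\theta_{13}-\Delta_a)^2+\Delta_{\rm ren}^2\sin^22\theta_{13}}=2\pi . \tag{6.4}
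$$

**Result 3.** *Assume eq. (6.1), uniform matter with $0<N_n\le2N_e$, and $|\Delta_a|L\le3/4$. At the first atmospheric node, for neutrinos and antineutrinos and for both mass orderings,*

$$
\mathbf w=(0,0,+1),\qquad Q=1 . \tag{6.5}
$$

The proof is in appendix B. Its mechanism is simple. At the node, the amplitude $S_{e\mu}$ at the detector is dominated by its solar part, which has winding number 0. The integral $Y_{\tau\mu}$ samples the interior of the path, where the atmospheric part dominates, and has winding number $-1$. Equation (4.7) turns this mismatch into $w_{\tau\mu}=+1$.

Since $Q\ne0$, no convention removes the correlation at this one point. In the SOL convention the integers are $(1,1,1)$, so all three phases are correlated with δ. By continuity, eq. (6.5) also holds for nearby energies and nearly uniform profiles. At the DUNE baseline the node lies near 1.2 GeV for neutrinos with normal ordering.

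Now let $E\to\infty$ at the same baseline. Then $|S_{ee}|\to1$ and

$$
\frac{s|T_{13}|}{c|T_{12}|}\to\frac{s\,s_{13}}{c\,|\epsilon|\,c_{12}s_{12}}>8 .
$$

Result 2 gives $w_{\mu e}=-1$. A wall, with closed contours, therefore lies between the node and high energy.

### 6.3 Non-chiral bands at arbitrarily high energy

**Result 4.** *Assume eq. (6.1) and uniform matter with $N_e>0$. For every sufficiently large $E$ there is an interval of baselines, close to $2\pi/|\Delta_a|$, on which $w_{\mu e}=0$.*

Write $h=\Delta_a|1\rangle\langle1|+\mathcal M/2E$. As $E\to\infty$, one eigenvalue tends to $\Delta_a$. The other two are distinct and of order $1/E$, and their eigenvectors tend to those of the 2–3 block of $\mathcal M$.

Let $u$ be the eigenvector of $h$ closest to $|2\rangle$. For large $E$, eqs. (4.2) and (6.1) give $|u_3/u_2|<0.003$. Also $u_1\ne0$, since otherwise $u$ would be a vacuum eigenvector with $U_{ei}=0$.

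Choose $L$ so that the other two eigenvalues differ by $2\pi/L$. Up to a phase,

$$
T=1+(\chi-1)\,uu^T .
$$

Here $|\chi|=1$, and $\chi\neq1$ because the two small eigenvalues are distinct and their phase difference tends to zero. Thus $T_{12}\neq0$ and $T_{13}/T_{12}=u_3/u_2$, so that $w(S_{e\mu})=0$.

Along these baselines $|\Delta_a|L\to2\pi$ and $T(x,0)\to\mathrm{diag}(e^{-i\Delta_ax},1,1)$. Therefore $X_{\mu e}\to0$. The integral in $Y_{\mu e}$ covers a full period and also tends to zero, so $Y_{\mu e}\to-1$. Equation (4.7) gives $w_{\mu e}=0$, which persists on an interval of $L$ by continuity.

The region $|\rho E|\gtrsim6$ (g/cm³) GeV of ref. [5] is therefore not entirely chiral. The response in these bands, and at the node, is suppressed by $\Delta m^2_{21}$. There is thus no conflict with the leading-order formulas of refs. [3, 5].

## 7 Physics of the phase correlation in the solar region

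Take uniform matter and let $\epsilon\to0$ with $\Delta_{21}L$, $\Delta_aL$ and $\Delta_bL$ fixed. This is the limit underlying refs. [4, 13]. Define

$$
2\omega\cos2\theta_s=\cos2\theta_{12}\,\Delta_{21}-c_{13}^2\Delta_a,\qquad 2\omega\sin2\theta_s=\sin2\theta_{12}\,\Delta_{21},
$$

with $\omega>0$, and put $\xi=\omega L$ and $\eta=\Delta_b/\omega$. The formulas of this section are derived in appendix C.

### 7.1 Vertical contours

One finds $C=C^{(0)}+O(s_{13})+O(\epsilon)$, where

$$
\begin{aligned}
C^{(0)}_{\mu e}&=c\,\sin2\theta_s\sin\xi\,\big[\cos2\theta_s\sin\xi+i\cos\xi+c^2\eta\,G\big],\\
C^{(0)}_{\tau e}&=-sc^2\eta\,\sin2\theta_s\sin\xi\;G,\\
C^{(0)}_{\tau\mu}&=sc^3\eta\,\sin^22\theta_s\cos2\theta_s\sin\xi\,(\sin\xi-\xi\cos\xi),
\end{aligned} \tag{7.1}
$$

and $G=\cos^22\theta_s\sin\xi+\sin^22\theta_s\,\xi\cos\xi$.

These functions do not depend on δ. Wherever they dominate the corrections, $\mathbf w=(0,0,0)$ and the stripes are vertical. In the SOL convention this reads $(1,1,0)$. The leading part of the blob correlation of ref. [4] therefore has the definite form $[e^{i\delta}\tilde\alpha_{\mu e},\,e^{i\delta}\tilde\alpha_{\tau e},\,\tilde\alpha_{\tau\mu}]$, where the tilde denotes SOL parameters.

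### 7.2 Circular contours and the anti-chiral correlation

For small $s_{13}$ and ε, walls can occur only near the zeros of eq. (7.1). These include the solar nodes $\sin\xi=0$. Less obviously, they include the resonant maximum

$$
\cos2\theta_s=0,\qquad \xi=\pi/2,
$$

where all three functions vanish. For neutrinos at $\rho=3.2$ g/cm³, this point is at $E\simeq0.12$ GeV and $L\simeq2200$ km.

Let Θ be the fast phase of the state $|n\rangle$ relative to the mean of the solar pair. At the resonant maximum, to all orders in $s_{13}$,

$$
C_{\tau e}=-\eta\,c_{13}^3s_{13}\,cs^2\big[\xi\sin\delta+i\cos(\delta+\Theta)+s_{13}R\big]+O(\epsilon), \tag{7.2}
$$

$$
R=\frac sc\,\xi\cos\Theta-\bar z\Big[\frac cs\big(3\xi\cos(\delta+\Theta)+\cos\delta\big)+s_{13}\sin\Theta\Big].
$$

Moreover, $C_{\mu e}=-(c/s)C_{\tau e}+O(s_{13}^2)+O(\epsilon)$.

At leading order in $s_{13}$, both responses trace an ellipse with winding number $-\mathrm{sign}\cos\Theta$. This has two consequences.

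- At $\cos\Theta=0$, or after averaging over Θ, the ellipse collapses to a segment. Then $\Delta P\propto\sin\delta\,\cos(\phi+\text{const})$, a checkerboard of closed contours with alternating signs. This is the kind of pattern called circular in ref. [4].
- For $\cos\Theta<0$ the correlation is anti-chiral.

For $\alpha_{\tau e}$, the anti-chiral type occurs at the measured mixing angles. Set $\cos\Theta=\pm1$ and use $\bar z\cos\delta=(1+\bar z^2)/2$. Equation (6.1) then gives $|R|<5.1$, so $s_{13}|R|<0.8$, whereas $|\xi\sin\delta\pm i\cos\delta|\ge1$. Hence $w_{\tau e}=\mp1$ for sufficiently small ε.

We have not bounded the $O(\epsilon)$ terms of this section numerically. Nor have we tried to reproduce the individual panels of ref. [4].

## 8 Concluding remarks

The δ–α phase correlation in $P(\nu_\mu\to\nu_e)$ is classified by three integers, and Result 1 lists the possible values of each for any matter profile. The chiral correlation is $\mathbf w=(-1,-1,0)$, and the generic solar one is $(0,0,0)$. Either can be removed by a suitable convention, which is why the argument of ref. [4] compared the two.

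At the first atmospheric node, $\mathbf w=(0,0,1)$ and $Q=1$. No convention removes this correlation. The result holds at the measured parameters, with controlled errors, and persists for small finite α.

Passing from one type to another requires crossing a wall. There the contours close, and the first-order sensitivity to the α parameter vanishes for some δ.

We have not determined whether $|w|=2$ occurs along a path through the Earth. Whether the small response near the node can be measured is also open.

## Appendix A. Realizing every winding number

**Reachable evolutions.** Layered media with $N_n=0$ can approximate any $T\in U(3)$, up to a phase. This is a standard controllability argument [14], which we recall.

With overall phases included, the evolution operators form a semigroup. Its closure in the compact group $U(3)$ is a group, whose Lie algebra contains $ih_{\rm vac}$ and $i|1\rangle\langle1|$. In the mass basis, $(\mathrm{ad}\,h_{\rm vac})^2$ has three distinct nonzero eigenvalues on the three off-diagonal pairs. Polynomials in it isolate each off-diagonal pair of $|1\rangle\langle1|$, and none of these vanishes because $U_{ei}\ne0$. Together with their commutators with $h_{\rm vac}$, they generate $su(3)$.

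**A thin layer.** Place a layer of neutrons between two such media, with evolutions $T'$ before it and $T''$ after it. Let its thickness tend to zero at fixed $B>0$. Up to a common phase, $S_{e\mu}=\langle e|T''T'|\mu\rangle$ and

$$
X=-iB\langle e|T''|\beta\rangle\langle\gamma|T'|\mu\rangle,\qquad 
Y=-iB\langle e|T''|\gamma\rangle\langle\beta|T'|\mu\rangle-\delta_{\beta\mu}\langle e|T''T'|e\rangle .
$$

Winding numbers are stable under small changes, so we may choose $T'$ and $T''$ freely.

**The parameters $\alpha_{\mu e}$ and $\alpha_{\tau e}$.** Take permutation matrices with $\langle1|T''=\langle j|$, $\langle1|T'=\langle k|$ and $\langle j|T'=\langle l|$, where $j\in\{2,3\}$ and $\{k,l\}=\{2,3\}$. Then $Y=0$, and $C$ is a nonzero monomial in $z$ of degree $d_j+d_k-d_l$, with $d_2=0$ and $d_3=-1$. The four choices give $-2,-1,0,+1$.

**The parameter $\alpha_{\tau\mu}$.** Take $\langle1|T''=(p,0,q)$ with $p,q>0$. First let $T'$ be a rotation in the 1–2 plane with $T'_{22}=\lambda$ and $T'_{12}=\sqrt{1-\lambda^2}$. Then

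$$
X=-iBcq\bar z\,(s^2+c^2\lambda),\qquad Y=-iBcq\bar z\,s^2(1-\lambda),\qquad S_{e\mu}=cp\sqrt{1-\lambda^2}+sq\bar z .
$$

For small $q$, eq. (4.7) gives $w=-1$ at small positive λ and $w=+1$ at small negative λ. For small $p$ and small $\lambda\ne0$ it gives $w=0$.

Next let $T'$ send $|2\rangle\to|1\rangle$, $|3\rangle\to|2\rangle$ and $|1\rangle\to|3\rangle$. Then

$$
C=-iB\,cs\,pq\,(c^2\bar z^2+s^2z^2),
$$

which has $w=-2$ for $c>s$ and $w=+2$ for $s>c$. This completes the proof of Result 1.

## Appendix B. The winding numbers at the atmospheric node

### B.1 The reference evolution

Let $\sigma=\mathrm{sign}\,\Delta_{\rm ren}$, $\Lambda=\sigma\Delta_aL$ and $d=|\Delta_{\rm ren}|L$. We write the formulas for $\sigma=+1$. For $\sigma=-1$, the entries of $T$ are the complex conjugates of those for $-h$, and every estimate below is unchanged.

Let $T^0$ be the evolution without the last term of eq. (4.2), and put $y=x/L$. Duhamel's formula gives

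$$
\|T(y)-T^0(y)\|\le\zeta y,\qquad \zeta=|\epsilon|\,d\,c_{12}s_{12}. \tag{B.1}
$$

At the node, the 1–3 angle in matter obeys $2\pi\sin2\theta_m=d\sin2\theta_{13}$ and $2\pi\cos2\theta_m=d\cos2\theta_{13}-\Lambda$. Equivalently,

$$
d=\Lambda\cos2\theta_{13}+2\pi\cos(2\theta_m-2\theta_{13}),\qquad 2\pi\sin(2\theta_m-2\theta_{13})=\Lambda\sin2\theta_{13}.
$$

Write $c_m=\cos\theta_m$, $s_m=\sin\theta_m$, $f=e^{-2\pi iy}$ and $g=e^{-i\psi y}$. After removing a common phase,

$$
T^0_{11}=c_m^2+s_m^2f,\qquad T^0_{33}=s_m^2+c_m^2f,\qquad T^0_{13}=c_ms_m(f-1),\qquad T^0_{22}=g,
$$

$$
\psi=\epsilon\,d\cos2\theta_{12}-\Lambda c_{13}^2+\pi\big[1-\cos(2\theta_m-2\theta_{13})\big].
$$

Equation (6.1) and $|\Lambda|\le3/4$ imply $d\le7.04$ and

$$
\sin2\theta_m\le0.343,\quad k\equiv\cos2\theta_m\ge0.939,\quad |\psi|\le0.85,\quad \zeta\le0.105,\quad \zeta\le0.325\sin2\theta_m . \tag{B.2}
$$

The last bound follows from $\zeta/\sin2\theta_m=2\pi|\epsilon|c_{12}s_{12}/\sin2\theta_{13}$.

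Define $a*b=\int_0^1a(1-y)\,b(y)\,dy$. Then $1*1=f*f=1$ and $1*f=0$. Also

$$
1*g=e^{-i\psi/2}\,\frac{\sin(\psi/2)}{\psi/2},\qquad \Gamma\equiv(1-f)*g=\frac{2\pi}{2\pi-\psi}\;(1*g).
$$

For $|\psi|\le0.85$, these give

$$
|1*g|\ge0.97,\qquad 0.77\le\mathrm{Re}\,\Gamma\le1.05,\qquad |\mathrm{Im}\,\Gamma|\le0.46\,\mathrm{Re}\,\Gamma . \tag{B.3}
$$

For the upper bound on $\mathrm{Re}\,\Gamma=(\sin\psi/\psi)/(1-\psi/2\pi)$, use $\sin\psi/\psi\le1-0.16\,\psi^2$ on this interval.

### B.2 The amplitude and $w_{\mu e}$

The omitted term connects $|2\rangle$ only with the 1–3 block. Thus $T_{13}$ contains only even orders in ζ, and $T_{12}$ only odd orders. Since $T^0_{13}(1)=0$,

$$
|T_{13}|\le\cosh\zeta-1<0.06\,\zeta .
$$

The first-order term of $T_{12}$ is $-i\zeta\,(c_{13}T^0_{11}-s_{13}T^0_{13})*g$. Using $|T^0_{11}-1|\le0.061$ and $s_{13}|T^0_{13}|\le0.054$, we get

$$
|T_{12}|\ge\zeta\,(0.97\,c_{13}-0.115)-(\sinh\zeta-\zeta)>0.8\,\zeta .
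$$

Hence $c|T_{12}|>s|T_{13}|$ and $w(S_{e\mu})=0$. Also $|S_{ee}|\ge1-\zeta>3/4\ge B$, so Result 2 gives $w_{\mu e}=0$.

### B.3 The integer $w_{\tau e}$

Let $X^0$ and $Y^0$ denote eq. (4.5) evaluated with $T^0$. Dropping the common factor $-i\Delta_bL$ here and in the next subsection,

$$
X^0_{\tau e}=\tfrac12cs\,\bar z^2\sin^22\theta_m,\qquad Y^0_{\tau e}=cs\big(\tfrac12\sin^22\theta_m-T^0_{11}*g\big).
$$

With $cs\ge0.489$,

$$
|Y^0|-|X^0|\ge cs\,(0.97-0.061-0.118)>0.38 .
$$

By eq. (B.1), $X$ and $Y$ each differ from these values by at most $\zeta\le0.105$. Thus $|Y|>|X|$ and $w(Y)=w(Y^0)=0$. Equation (4.7) gives $w_{\tau e}=0$.

### B.4 The integer $w_{\tau\mu}$

Now

$$
X^0_{\tau\mu}=c\,c_ms_m\,\bar z\,(s^2k-c^2\Gamma),\qquad Y^0_{\tau\mu}=c\,c_ms_m\,\bar z\,s^2(k+\Gamma).
$$

It follows that $|Y^0|-|X^0|\ge\frac12c\,\Phi\sin2\theta_m$, where

$$
\Phi=s^2(k+\mathrm{Re}\,\Gamma)-|s^2k-c^2\Gamma| .
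$$

The function $\Phi-0.41/c$ is nondecreasing in $k$, concave in Γ, and concave in $s^2$. It therefore suffices to check its sign at $k=0.939$, at the endpoints in $s^2$, and at the vertices of the trapezoid (B.3). The values of $c\Phi$ there, rounded down, are:

| | $\Gamma=0.77(1\pm0.46i)$ | $\Gamma=1.05(1\pm0.46i)$ |
|---|---|---|
| $s^2=0.44$ | 0.413 | 0.413 |
| $s^2=0.60$ | 0.463 | 0.602 |

All exceed 0.41, so

$$
|Y^0|-|X^0|>0.205\sin2\theta_m . \tag{B.4}
$$

For the errors, write

$$
\begin{aligned}
X-X^0&=(S_{e\tau}-S^0_{e\tau})*S_{\mu\mu}+S^0_{e\tau}*(S_{\mu\mu}-S^0_{\mu\mu}),\\
Y-Y^0&=(S_{e\mu}-S^0_{e\mu})*S_{\tau\mu}+S^0_{e\mu}*(S_{\tau\mu}-S^0_{\tau\mu}).
\end{aligned}
$$

Apply the Cauchy–Schwarz inequality to the two first terms together, and then to the two second terms. Since $|S^0_{e\mu}|^2+|S^0_{e\tau}|^2=\sin^22\theta_m\sin^2\pi y$, eqs. (B.1) and (B.2) give

$$
|X-X^0|+|Y-Y^0|\le\zeta\int_0^1\!dy\,\big[1-y+y\sin2\theta_m\sin\pi y\big]=\zeta\Big(\frac12+\frac{\sin2\theta_m}{\pi}\Big)<0.2\sin2\theta_m .
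$$

Comparison with eq. (B.4) shows that $|Y|>|X|$ and $w(Y)=w(Y^0)=-1$. Equation (4.7) gives $w_{\tau\mu}=+1$, which completes the proof of Result 3.

## Appendix C. The response in the solar region

Work in the basis $(|v\rangle,|2\rangle,|n\rangle)$. Dropping the $v$–$n$ element $c_{13}s_{13}\Delta_a$ of $h$ changes $T$ by $O(\epsilon)$. In eq. (4.5), the terms connecting $|n\rangle$ with the other two states oscillate with the atmospheric frequency and also integrate to $O(\epsilon)$.

We may therefore keep only the diagonal blocks of $h$ and of its variation. Up to a common phase, $T=t\oplus e^{-i\Theta}$ with

$$
t=\cos\xi-i\sin\xi\,(\sin2\theta_s\,\sigma_1-\cos2\theta_s\,\sigma_3),
$$

and

$$
S_{e\mu}=c_{13}\big[c\,t_{12}+ss_{13}\bar z\,(e^{-i\Theta}-t_{11})\big]. \tag{C.1}
$$

**Zeroth order in $s_{13}$.** Here $P=c^2|t_{12}|^2$, with $|t_{12}|^2=|h_{12}|^2\sin^2(\omega L)/\omega^2$. Differentiation gives

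$$
\frac{\partial|t_{12}|^2}{\partial\,\mathrm{Re}\,h_{12}}=\frac2\omega\sin2\theta_s\sin\xi\;G,\qquad 
\frac{\partial|t_{12}|^2}{\partial h_{22}}=\frac1\omega\sin^22\theta_s\cos2\theta_s\sin\xi\,(\xi\cos\xi-\sin\xi).
$$

The derivative with respect to $\mathrm{Im}\,h_{12}$ vanishes. By eq. (4.4), the shifts are

$$
\delta h_{21}=\Delta_b(c\,\alpha_{\mu e}-s\,\alpha_{\tau e}),\qquad \delta h_{22}=-2cs\,\Delta_b\,\mathrm{Re}\,\alpha_{\tau\mu}.
$$

Adding the UV term $-c\,t_{12}t_{11}^*$ to $C_{\mu e}$ yields eq. (7.1).

**The resonant maximum.** Here $t=-i\sigma_1$. With $\alpha_{\tau e}$ turned on, define

$$
p=-\eta\,c_{13}s\,\alpha_{\tau e},\qquad q=\eta\,c_{13}s_{13}c\,\mathrm{Re}(\bar z\alpha_{\tau e}).
$$

Then $\delta h_{21}=\omega p$ and $\delta h_{33}=-\delta h_{11}=2\omega q$, so that

$$
\delta t_{11}=-\xi\,\mathrm{Re}\,p+iq,\qquad \delta t_{12}=-\mathrm{Im}\,p+\xi q,\qquad \delta\Theta=2\xi q .
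$$

Inserting these in eq. (C.1) gives

$$
\begin{aligned}
\Delta P=2c_{13}^2ss_{13}\big[&\,c\,(3\xi q-\mathrm{Im}\,p)\cos(\delta+\Theta)+\xi\,\mathrm{Re}\,p\,(c\sin\delta+ss_{13}\cos\Theta)\\
&+q\,(c\cos\delta+ss_{13}\sin\Theta)\big],
\end{aligned}
$$

which is eq. (7.2).

For $\alpha_{\mu e}$, replace $-s$ by $c$ in $p$, and $c$ by $s$ in $q$. The additional UV term is $O(s_{13}^2)$, because $S_{ee}=s_{13}^2e^{-i\Theta}$ at this point.
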